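# Relaxation of the Ising model on the Cayley tree near zero temperature: exact growth factor from the Farey recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest relaxation time $t_{eq}(N)$ of the single-spin-flip dynamics of the Ising ferromagnet on a Cayley tree with branching ratio $K$, $N$ generations and free boundary conditions. For every $K\ge2$, we prove upper and lower bounds, valid for all $N$ at fixed low temperature, which show that the growth factor $\rho=\lim t_{eq}(N)^{1/N}$ is asymptotic to $\kappa_Ke^{(K-1)\beta J}$. The constant $\kappa_K$ is given exactly by the leading eigenvalue of a Farey transfer operator. This corrects the real-space renormalization prediction of Monthus and Garel for both parities. (i) For odd $K$, their Arrhenius factor is right, but their prefactor is too large by a factor of at least $4/3$ per generation. (ii) For even $K$, both the Arrhenius factor and the prefactor change.

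## I. INTRODUCTION

On a finite Cayley tree with free boundary conditions, a cold Ising ferromagnet reaches equilibrium only when it has had time to reverse as a whole. The largest relaxation time $t_{eq}(N)$ grows exponentially with the number $N$ of generations, so the central quantity is the growth factor

$$\rho=\lim_{N\to\infty}t_{eq}(N)^{1/N}. \tag{1}$$

Berger, Kenyon, Mossel and Peres [1, Theorem 1.4] proved that this limit exists and that $\ln\rho$ is of order $\beta$ at large inverse temperature $\beta$. The zero-temperature energy barrier of the reversal is also known [2–6]. A barrier alone does not determine $\rho$, because the number of transition paths and the thermal excitations along them also contribute exponentially in $N$.

To our knowledge, the only prediction that includes the prefactor of $\rho$ is that of Monthus and Garel [7]. For coupling $J$, branching ratio $K$ and $m=\lfloor K/2\rfloor$, their renormalization group (RG) calculation gives

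$$\rho_{RG}=\frac{m!\,(m-1)!}{(K-1)!}\,e^{(K-1)\beta J}\quad(K\text{ odd}),\qquad \rho_{RG}=\frac{m!\,(m-1)!}{2\,K!}\,e^{K\beta J}\quad(K\text{ even}). \tag{2}$$

Here we prove that, as $\beta\to\infty$,

$$\rho\sim\frac{e^{(K-1)\beta J}}{K\binom{K-1}{m}}\times\begin{cases}\Lambda\!\left(\frac{K+1}{K-1}\right)&K\text{ odd},\\[2pt] \sqrt{\Lambda(1)}&K\text{ even},\end{cases} \tag{3}$$

where $\Lambda(r)$ is the leading eigenvalue of the Farey operator of Eq. 12.

Section II recalls the variational characterization of $t_{eq}$. Section III introduces the transfer matrices and the Farey operator. The upper bound is derived in Section IV and the lower bound in Section V. Section VI states the resulting theorem and compares it with earlier work, and Section VII concludes. The Appendix contains the proofs and the numerical bounds concerning $\Lambda(r)$.

## II. VARIATIONAL FORMULATION OF THE RELAXATION TIME

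### A. Model and transition rates

The spins $S_i=\pm1$ have energy $-J\sum_{\langle ij\rangle}S_iS_j$ and Boltzmann measure $\mu$. The center of the tree has $K+1$ neighbors, and every other interior site has $K\ge2$ children. We set

$$\epsilon=e^{-2\beta J},\qquad p=\frac{\epsilon}{1+\epsilon},\qquad\theta=1-2p. \tag{4}$$

Throughout, $\epsilon$ is smaller than some $\epsilon_0(K)>0$. The letter $C$ denotes constants that may change from line to line and depend only on $K$, never on the number of generations.

The rates $W_i(S)$ for flipping spin $i$ obey detailed balance and satisfy $\epsilon^{K+2}\le W_i\le\epsilon^{-K-2}$. This covers the Glauber and Metropolis rates and the "simple" rates of [7]. Let $\nabla_if$ be the change in $f$ when $S_i$ is flipped. The inverse relaxation time is the spectral gap

$$\frac1{t_{eq}}=\inf_f\frac{\frac12\sum_i\mu[W_i(\nabla_if)^2]}{\mathrm{Var}\,f}. \tag{5}$$

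### B. Reduction to rooted trees

Let $\mathbb T_n$ be the rooted tree of height $n$ in which every interior site, including the root $o$, has $K$ children. For its free Boltzmann measure, define

$$D(f)=\sum_i\mu[(\nabla_if)^2],\qquad\tau_n=\sup_f\frac{\mathrm{Var}\,f}{D(f)}. \tag{6}$$

Removing one bond at the center splits the Cayley tree into $\mathbb T_N$ and $\mathbb T_{N-1}$, and changes each probability by a factor between $\epsilon$ and $1/\epsilon$. The relaxation time of two independent systems is the larger of their two relaxation times. Hence

$$\epsilon^C\tau_N\le t_{eq}(N)\le\epsilon^{-C}\max(\tau_N,\tau_{N-1}). \tag{7}$$

On a rooted tree, let $\mu^\pm$ be the measure conditioned on the root spin being $\pm$. Given the spin $\pm$ of a site, the subtrees of its children are independent of each other and of the rest of the tree. Each has the law $\nu^\pm=(1-p)\mu^\pm+p\mu^\mp$, which satisfies

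$$2p\,\mu\le\nu^\pm\le2\mu,\qquad\nu^\pm\le\mu^\pm+\epsilon\mu^\mp,\qquad\nu^+-\nu^-=\theta(\mu^+-\mu^-). \tag{8}$$

We write $\mathbb T(x)$ for the subtree rooted at a site $x$, and $\mu_x^\pm$ for its two conditioned measures.

## III. TRANSFER MATRICES ALONG A BRANCH

### A. Effective field seen by a subtree

A field on a spin is represented by a pair of weights $w=(w_+,w_-)$. We write $\bar w=(w_-,w_+)$ and $|w|=w_++w_-$. Inequalities between pairs are componentwise.

Suppose that a site carries the weights $w$ and that $K-1$ of its children are frozen, with $j$ of them equal to $+$. Summing over the site gives the remaining child the weights $M_jw$. These matrices will always occur together with the combinatorial factors $a_j$:

$$M_jw=\left(\epsilon^{K-1-j}w_++\epsilon^{j+1}w_-,\ \epsilon^{K-j}w_++\epsilon^jw_-\right),\qquad a_j=\frac1{K\binom{K-1}j}. \tag{9}$$

Spin reversal gives $\overline{M_jw}=M_{K-1-j}\bar w$ and $a_j=a_{K-1-j}$. The central values of $j$ will dominate. For $K=2m+1$,

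$$M_m(u,\epsilon v)=\epsilon^m\big(u+\epsilon^2v,\ \epsilon(u+v)\big),\qquad M_{m-1}(u,\epsilon v)=\epsilon^m\big(\epsilon(u+v),\ v+\epsilon^2u\big). \tag{10}$$

For $K=2m$,

$$\begin{gathered}M_m(u,v)=\epsilon^{m-1}\big(u+\epsilon^2v,\ \epsilon(u+v)\big),\qquad M_{m-1}(u,v)=\epsilon^{m-1}\big(\epsilon(u+v),\ v+\epsilon^2u\big),\\ M_{m-1}(u,\epsilon v)=\epsilon^m(u+\epsilon v,\ v+\epsilon u).\end{gathered} \tag{11}$$

### B. The Farey operator

Up to spin reversal and powers of $\epsilon$, the non-trivial leading maps in Eqs. 10 and 11 are $(u,v)\to(u,u+v)$ and $(u,v)\to(v,u+v)$. For $r\ge1$, we therefore define

$$(\mathcal Fg)(u,v)=g(u,u+v)+r\,g(v,u+v). \tag{12}$$

The Appendix shows that there are a number $\Lambda(r)>1$ and a function $\Psi$ on $(0,\infty)^2$ such that

$$\mathcal F\Psi=\Lambda(r)\Psi,\qquad\Psi(1,1)=1,\qquad\frac1{\max(u,v)}\le\Psi(u,v)\le\frac C{u+v}. \tag{13}$$

The function $\Psi$ is homogeneous of degree $-1$ and nonincreasing in each variable. It is symmetric when $r=1$.

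By Eq. 13, $\Lambda(r)=\lim_n[\mathcal F^ng(1,1)]^{1/n}$ for $g=1/(u+v)$, so $\Lambda(r)$ is uniquely defined. For $r=1$, this is the growth rate of the sum of inverse denominators over a level of the Farey tree, a partition function familiar from number-theoretic spin chains [8–10].

### C. Notation for the growth factor

We write $a=a_m$ and $\Lambda=\Lambda(r)$, and set

$$\begin{aligned}K=2m+1:&\quad r=\frac{a_{m-1}}{a_m}=\frac{K+1}{K-1},&&\lambda=a\Lambda\,\epsilon^{-m},&&\delta=\epsilon,\\ K=2m:&\quad r=1,\quad s=\sqrt{\epsilon\Lambda},&&\lambda=a\,s\,\epsilon^{-m},&&\delta=\epsilon^{1/14}.\end{aligned} \tag{14}$$

Thus $\lambda$ is the right-hand side of Eq. 3, and $\delta$ will be the relative error.

## IV. UPPER BOUND: REVERSING THE SUBTREES ONE AT A TIME

### A. From the variance to a resistance

On $\mathbb T_n$, define $R_n=\sup_f(\mu^+[f]-\mu^-[f])^2/D(f)$.

We use the standard martingale decomposition of the variance. Reveal the spins of $\mathbb T_N$ one at a time, parents before children. By Jensen's inequality, the step that reveals $S_x$ contributes at most $\frac14\mu[(\mu_x^+[f]-\mu_x^-[f])^2]$, where the spins outside $\mathbb T(x)$ are held fixed in the inner averages.

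If $\mathbb T(x)$ has height $n$, Eq. 8 bounds this contribution by $\frac{R_n}{8p}\sum_{i\in\mathbb T(x)}\mu[(\nabla_if)^2]$. Subtrees of equal height are disjoint, so

$$\tau_N\le\frac1{8p}\sum_{n=0}^NR_n. \tag{15}$$

### B. Telescopic decomposition along spines

Define a probability measure on $K-1$ sibling subtrees by

$$\xi=\int_0^1\big((1-t)\nu^-+t\nu^+\big)^{\otimes(K-1)}dt.$$

Differentiating the corresponding $K$-fold product in $t$ gives

$$(\nu^+)^{\otimes K}-(\nu^-)^{\otimes K}=\theta\sum_c\xi\otimes(\mu_c^+-\mu_c^-), \tag{16}$$

where $c$ runs over the $K$ children and $\xi$ acts on the siblings of $c$.

For a site $x$ at depth $k$ in $\mathbb T_n$, call the path from $o$ to $x$, endpoints included, the *spine* of $x$. Each of its $k$ steps leaves aside a group of $K-1$ subtrees. Let $\xi_x$ be the measure under which these groups are independent, each with law $\xi$.

Let $\Pi_x$ be the conditional expectation under $\mu$ given all spins off the spine of $x$. Let $\Pi'_x$ be the same operator for the parent of $x$, with $\Pi'_o$ the identity. Define

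$$\Delta_x=\big(\xi_x\otimes(\mu_x^+-\mu_x^-)\big)[\Pi'_xf],\qquad d_x=\big(\xi_x\otimes(\mu_x^+-\mu_x^-)\big)[\Pi'_xf-\Pi_xf].$$

Since $\Pi_xf$ does not depend on $S_x$, Eq. 16 gives $\Delta_x=d_x+\theta\sum_c\Delta_c$. The sum runs over the children of $x$ and is empty at a leaf. Therefore

$$|\mu^+[f]-\mu^-[f]|=|\Delta_o|\le\sum_x|d_x|. \tag{17}$$

Let $q_x$ be the density of $\xi_x$ with respect to the $\mu$-law of the side subtrees. It depends only on the spins $\eta=(\eta_1,\dots,\eta_k)$ at the roots of the $k$ groups:

$$q_x=\frac{\prod_{l=1}^k\xi(\eta_l)}{Z(\eta)},\qquad Z(\eta)=\mu(\eta)=\frac{|M_{j_k}\cdots M_{j_1}(1,1)|}{2(1+\epsilon)^{Kk}}. \tag{18}$$

Here $j_l$ is the number of plus spins in $\eta_l$. Given the side subtrees, the law of $\mathbb T(x)$ is at least $p(\mu_x^++\mu_x^-)$. Since $\Pi'_xf-\Pi_xf=\Pi'_x(f-\Pi_xf)$, Jensen's inequality yields

$$|d_x|\le p^{-1}\mu\big[q_x\,|f-\Pi_xf|\big]. \tag{19}$$

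### C. Equilibration of one spine

Given the other spins, the spine is an Ising chain in external fields. Call its law $\pi$. We apply the canonical path argument of [1, 11].

Transform a chain configuration $\sigma$ into another one $\sigma'$ site by site, from top to bottom. At a given stage, the current configuration $\zeta$ and its complement $\zeta'$ are obtained by exchanging the upper parts of $\sigma$ and $\sigma'$. This exchange is a bijection on pairs, and it alters one bond in each chain. Thus $\pi(\sigma)\pi(\sigma')\le\epsilon^{-2}\pi(\zeta)\pi(\zeta')$. Summing over $\sigma,\sigma'$ gives

$$\Pi_x|f-\Pi_xf|\le\epsilon^{-2}\sum_{i\in\text{spine of }x}\Pi_x|\nabla_if|.$$

We insert this into Eqs. 17 and 19. The Cauchy–Schwarz inequality then gives

$$R_n\le\epsilon^{-C}\sum_i\mu\Big[\Big(\sum_{x\in\mathbb T(i)}q_x\Big)^2\Big]\le\epsilon^{-C}(n+1)\sum_{x,x'}\mu[q_xq_{x'}]. \tag{20}$$

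### D. Sum over the spines

Set $\chi_k=\mu[q_z^2]$ for a site $z$ at depth $k$, and suppose that $z$ is the last common ancestor of $x$ and $x'$.

If $x\ne z$, let $c$ be the child of $z$ leading to $x$, and let $\tilde q_x$ be the analogue of $q_x$ in the isolated tree $\mathbb T(c)$. By Eq. 8,

$$Z(\eta)\ge Z(\eta_1,\dots,\eta_k)\;p^{K-1}\;2p\,Z(\eta_{k+2},\dots),$$

so that $q_x\le q_z\tilde q_x/(2p^K)$. The same bound holds for $x'$ if $x'\ne z$, with a different child. Given the spins outside the subtrees of these children, the factors $\tilde q$ are independent and have mean at most $2$. In all cases, therefore, $\mu[q_xq_{x'}]\le p^{-2K}\chi_k$.

There are $K^k$ sites at depth $k$, and each of their subtrees has at most $2K^{n-k}$ sites. Thus

$$R_n\le\epsilon^{-C}(n+1)\sum_{k=0}^nK^{2(n-k)}\,K^k\chi_k. \tag{21}$$

If $\eta_l$ has $j$ plus spins, then

$$\xi(\eta_l)=\theta^{-1}\int_p^{1-p}t^j(1-t)^{K-1-j}dt\le a_j/\theta.$$

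There are $1/(Ka_j)$ such configurations. Eq. 18 therefore gives

$$K^k\chi_k\le2(1+C\epsilon)^k\sum_{j_1,\dots,j_k}\frac{a_{j_1}\cdots a_{j_k}}{|M_{j_k}\cdots M_{j_1}(1,1)|}. \tag{22}$$

### E. Growth of the transfer operator

The sum in Eq. 22 is obtained by applying the operator $(\mathcal MV)(w)=\sum_ja_jV(M_jw)$ to the function $1/|w|$ a total of $k$ times. We bound it by a supersolution on the cone $\epsilon\le w_-/w_+\le1/\epsilon$, which every $M_j$ preserves. Define

$$\Phi(w)=\Psi(w_+,w_-/\epsilon),\qquad\bar\Phi(w)=\Phi(\bar w),\qquad\Sigma=\Phi+\bar\Phi.$$

On the cone, Eq. 13 gives $\epsilon/(2w_-)\le\Phi(w)\le C\epsilon/w_-$. Together with Eq. 9, this implies

$$\Phi(M_jw)\le C\epsilon^{-\min(j,K-j)}\Sigma(w),\qquad\Psi(M_jw)\le C\epsilon^{-1-\min(j,K-1-j)}\Sigma(w). \tag{23}$$

#### 1. Odd $K=2m+1$

By Eq. 23, all terms of $\mathcal M\Sigma$ are at most $C\epsilon^{1-m}\Sigma$, except the following two and their images under spin reversal. For $w=(u,\epsilon v)$, Eq. 10 and the monotonicity of $\Psi$ give

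$$a_m\Phi(M_mw)+a_{m-1}\bar\Phi(M_{m-1}w)\le a\epsilon^{-m}\big[\Psi(u,u+v)+r\Psi(v,u+v)\big]=\lambda\Phi(w).$$

Hence $V=\Sigma$ satisfies $\mathcal MV\le\lambda(1+C\epsilon)V$.

#### 2. Even $K=2m$

Eq. 11 gives

$$\Psi(M_{m-1}w)\le\epsilon^{-m}\Phi(w),\qquad\Phi(M_mw)\le\epsilon^{1-m}\Psi(w_+,|w|).$$

We add the spin-reversed inequalities and bound all other terms by Eq. 23, to obtain

$$\mathcal M\Psi\le a\epsilon^{-m}(1+C\epsilon)\Sigma,\qquad\mathcal M\Sigma\le a\Lambda\epsilon^{1-m}\Psi+C\epsilon^{1-m}\Sigma.$$

Since $s^2=\epsilon\Lambda$, the function $V=\Sigma+s\Psi$ satisfies $\mathcal MV\le\lambda(1+C\sqrt\epsilon)V$.

#### 3. Resulting bound

In both cases $1/|w|\le2V(w)/\epsilon$ and $V(1,1)\le C$. It follows that $K^k\chi_k\le C\epsilon^{-1}[\lambda(1+C\delta)]^k$. Since $\lambda\ge K^2$ for small $\epsilon$, Eqs. 15 and 21 give

$$\tau_N\le\epsilon^{-C}[\lambda(1+C\delta)]^N. \tag{24}$$

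Here the polynomial factor has been absorbed using $(N+1)^3\le C\epsilon^{-3}(1+\epsilon)^N$.

## V. LOWER BOUND: RECURSIVE CONSTRUCTION OF SLOW OBSERVABLES

The recursive majority function used in [1] tests a single cut in configuration space. To match Eq. 24, we combine exponentially many cuts in series, in the spirit of the Nash-Williams inequality [12], with weights adapted to the field seen by each subtree.

### A. One step of the construction

We use functions $g$ of the leaf spins, with values in $[0,1]$. Define

$$\|g\|_w^2=\sum_{i\ \text{leaf}}(w_+\mu^++w_-\mu^-)[(\nabla_ig)^2],\qquad g^*(S)=1-g(-S).$$

The quantity $\|g\|_w^2$ is linear and nondecreasing in $w$, and $\|g^*\|_w=\|g\|_{\bar w}$.

To go from height $n$ to height $n+1$, give each child $c$ of the root an independent uniform variable $U_c\in[0,1]$. We say that $c$ *passes* $g$ if $g(S_{\mathbb T(c)})>U_c$, and that it *fails* $g$ otherwise. The same $U_c$ is used for all functions. Let $\#g$ be the number of children that pass $g$.

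For an event $A$ defined by these counts, its probability $\langle A\rangle$ over the $U_c$ is a function at height $n+1$. Replacing every $U_c$ by $1-U_c$ shows that the operation $*$ turns $\{\#g\ge k\}$ into $\{\#g^*\ge K+1-k\}$, and exchanges unions with intersections. A union bound gives

$$\mu^-[\langle\#g\ge k\rangle]\le2^K(\epsilon+\mu^-[g])^k,\qquad\mu^+[\langle\#g<k\rangle]\le2^K(\epsilon+\mu^+[1-g])^{K+1-k}. \tag{25}$$

Let $F$ be a convex combination of such functions $\langle A\rangle$, and fix a child $c$. The *environment* $\omega$ of $c$ consists of the configurations and uniform variables of its siblings. Let $F_\omega$ be the function on $\mathbb T(c)$ obtained by fixing $\omega$ and averaging over $U_c$. Jensen's inequality, the symmetry between children and Eq. 8 give

$$\|F\|_w^2\le K\Big(w_+\,\mathbb E_+\|F_\omega\|^2_{(1,\epsilon)}+w_-\,\mathbb E_-\|F_\omega\|^2_{(\epsilon,1)}\Big), \tag{26}$$

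where $\mathbb E_\pm$ averages over $\omega$ given the root spin $\pm$.

We say that an event has *weight* $(\pi_+,\pi_-)$ if its probabilities given the two values of the root spin are at most these numbers. If $F_\omega=g+\text{const}$ on a set of environments of this weight, that set contributes at most $K\|g\|_{w'}^2$ to Eq. 26, with

$$w'=(\pi_+w_++\epsilon\pi_-w_-,\ \epsilon\pi_+w_++\pi_-w_-).$$

In particular, we recover the matrices and factors of the upper bound:

$$\text{the weight }\ t\tbinom{K-1}j(\epsilon^{K-1-j},\epsilon^j)\ \text{ contributes at most }\ t\,a_j^{-1}\|g\|^2_{M_jw}. \tag{27}$$

### B. Two cuts in series

The fields are labeled by $y\in\mathcal Y$, where

- for odd $K$, $Q=1/\epsilon$ and $\mathcal Y=[1,Q]$;
- for even $K$, $Q=\lceil\epsilon^{-1/14}\rceil$ and $\mathcal Y=\{1,1+1/Q,1+2/Q,\dots,Q\}$.

At each height $n$, we shall construct functions $E_y$ such that

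$$\|E_y\|^2_{(1,\epsilon y)}\le\frac{\gamma_n}{\Psi(1,y)},\qquad\gamma_0=2,\qquad\gamma_{n+1}=\frac{1+C\delta}{\lambda}\,\gamma_n. \tag{28}$$

At height $0$, these functions and all the auxiliary ones below equal the indicator that the single spin is $+$. This indicator satisfies $g=g^*$ and $\|g\|_w^2=|w|$, so every induction hypothesis below holds at $n=0$ for small $\epsilon$. Primes will denote functions at height $n+1$.

For $y\in\mathcal Y$, let $y_1$ and $y_2$ be the largest elements of $\mathcal Y$ not exceeding $1+y$ and $1+1/y$ respectively. Each rounding loses at most a factor $1+1/Q\le1+\delta$. Put

$$E=E_{y_1},\qquad L=E_{y_2}^*,\qquad w^{(1)}=(1,\epsilon(1+y)),\qquad w^{(2)}=(\epsilon(1+y),y).$$

The letters indicate that $E$ changes early in a reversal from $-$ to $+$, and $L$ late. By Eq. 28 and the monotonicity and homogeneity of $\Psi$,

$$\|E\|^2_{w^{(1)}}\le\frac{(1+\delta)\gamma_n}{\Psi(1,1+y)},\qquad\|L\|^2_{w^{(2)}}\le\frac{(1+\delta)\gamma_n}{\Psi(y,1+y)}. \tag{29}$$

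Choose $\alpha_y=r\Psi(y,1+y)/(\Lambda\Psi(1,y))$. The eigenvalue equation gives $1-\alpha_y=\Psi(1,1+y)/(\Lambda\Psi(1,y))$, and hence

$$(1-\alpha_y)^2\|E\|^2_{w^{(1)}}+\frac{\alpha_y^2}r\|L\|^2_{w^{(2)}}\le\frac{(1+\delta)\gamma_n}{\Lambda\Psi(1,y)}. \tag{30}$$

It remains to control partly reversed siblings. For $K=2$ and $K=3$, they are as probable as a broken bond. The auxiliary functions $H$ below are designed to make their contribution small.

### C. Construction for odd $K=2m+1$

#### 1. Induction hypotheses and recursion

Besides Eq. 28, we maintain functions $H_y$ such that, for all $y,\tilde y\in\mathcal Y$,

$$E_y\ge H_y\ge H_{\tilde y}^*, \tag{31}$$

$$\mu^-[E_y]\le c_1\epsilon,\qquad\mu^-[H_y]\le c_2\epsilon^2,\qquad\mu^+[1-H_y]\le c_2\epsilon^2, \tag{32}$$

$$\|H_y\|^2_{(1,\epsilon y)}\le3\Lambda\gamma_n/\Psi(1,y). \tag{33}$$

The constants are $c_1=2^{K+1}$ and $c_2=2^K(1+c_1)^2$.

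Put $H=H_{y_1}$, so that $E\ge H\ge L$. Define

$$A=\{\#L\ge m\}\cup\{\#H\ge m+1\},\qquad B=A\cap\{\#E\ge m+1\},$$

$$E'_y=\alpha_y\langle A\rangle+(1-\alpha_y)\langle B\rangle,\qquad H'_y=\langle B\rangle.$$

Eq. 31 is preserved, because

$$E_y'\ge H'_y\ge\langle\#H_{y_1}\ge m+1\rangle\ge\langle\#H_{\tilde y_1}\ge m+1\rangle^*\ge(H'_{\tilde y})^*.$$

Eq. 32 is preserved by Eq. 25, because $A\subset\{\#H\ge m\}$ and $\{\#H\ge m+1\}\subset B\subset\{\#E\ge m+1\}$.

#### 2. Classification of the environments

Each sibling is in one of four stages, whose weights follow from Eqs. 8 and 32:

| Stage | Description | Weight |
|---|---|---|
| 0 | fails $E$ | $(1+C\epsilon)(\epsilon,1)$ |
| 1 | passes $E$, fails $H$ | $C\epsilon\,(\epsilon,1)$ |
| 2 | passes $H$, fails $L$ | $C\epsilon\,(1,\epsilon)$ |
| 3 | passes $L$ | $(1+C\epsilon)(1,\epsilon)$ |

The two entries of order $\epsilon^2$ come from

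$$\nu^+[E-H]\le\mu^+[1-H]+\epsilon\mu^-[E],\qquad\nu^-[H-L]\le\mu^-[H]+\epsilon\mu^+[1-L].$$

Let $j$ be the number of siblings that pass $H$. Call an environment *pure* if all siblings are in stage 0 or 3. For a given $j$, the pure environments have the weight of Eq. 27 with $t=1+C\epsilon$. The remaining ones have this weight with $t=C\epsilon$.

Now consider $F=\alpha\langle A\rangle+(1-\alpha)\langle B\rangle$ with $0\le\alpha\le1$.

(i) If $j\ge m+1$, then $F_\omega=1$. If $j\le m-2$, then $F_\omega=0$.

(ii) If $j=m$, both events hold as soon as $c$ passes $H$. Thus $F_\omega$ is a constant plus a combination of $E$ and $H$ with coefficients in $[0,1]$. In a pure environment, $F_\omega=\alpha+(1-\alpha)E$.

(iii) If $j=m-1$, neither event holds unless $c$ passes $L$. Thus $F_\omega$ is $L$ times a coefficient in $[0,1]$. In a pure environment, $F_\omega=\alpha L$.

#### 3. Dirichlet forms

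By Eq. 10, $M_m(1,\epsilon y)\le(1+\epsilon)\epsilon^mw^{(1)}$ and $M_{m-1}(1,\epsilon y)\le(1+\epsilon)\epsilon^mw^{(2)}$. Eqs. 26 and 27 therefore give

$$\begin{aligned}\|F\|^2_{(1,\epsilon y)}\le{}&(1+C\epsilon)\frac{\epsilon^m}a\Big[(1-\alpha)^2\|E\|^2_{w^{(1)}}+\frac{\alpha^2}r\|L\|^2_{w^{(2)}}\Big]\\&+C\epsilon^{m+1}\Big[\|E\|^2_{w^{(1)}}+\|H\|^2_{w^{(1)}}+\|L\|^2_{w^{(2)}}\Big].\end{aligned}$$

The second bracket is at most $C\gamma_n/\Psi(1,y)$, by Eqs. 13, 29 and 33.

For $\alpha=\alpha_y$, Eq. 30 now gives Eq. 28 at height $n+1$. For $\alpha=0$, we use $\Psi(1,1+y)\ge\Psi(2,2y)=\Psi(1,y)/2$ to obtain the bound $(2\Lambda+C\epsilon)\gamma_{n+1}/\Psi(1,y)$. This gives Eq. 33 at height $n+1$ and closes the induction.

### D. Construction for even $K=2m$

#### 1. Induction hypotheses and recursion

Eq. 11 alternates between the fields $(1,\epsilon y)$ and $(1,y)$, so we need a second family $X_y$. Besides Eq. 28, we maintain the $X_y$ and a single function $H$ such that, for all $y,\tilde y\in\mathcal Y$,

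$$E_y\ge H\ge X_{\tilde y}\ge H^*, \tag{34}$$

$$\mu^-[X_y]\le c_0\epsilon^m,\qquad\mu^-[E_y]\le c_1\epsilon^m,\qquad\mu^+[1-H]\le c_2\epsilon^2, \tag{35}$$

$$\|X_y\|^2_{(1,y)}\le\frac{\gamma_n}{s\Psi(1,y)},\qquad\|H\|^2_{(1,1)}\le\frac{Q^4\gamma_n}s. \tag{36}$$

The constants are now $c_0=2^{K+m}+1$, $c_1=2^K(1+c_0)^m+1$ and $c_2=2^K(1+c_1)^2$.

For two functions $g\ge h$, let

$$\Theta(g,h)=\big\langle\{\#h\ge m\}\cup\{\#g\ge m+1\}\big\rangle.$$

With $A_y=\Theta(H,E_y^*)$, the recursion is

$$E'_y=\Theta(E_y,X_y),\qquad X'_y=\alpha_yA_{y_2}+(1-\alpha_y)A_{y_1}^*,\qquad H'=\max_{y\in\mathcal Y}\max(A_y,A_y^*).$$

We first check Eq. 34. The inequalities $H'\ge X'_y\ge(H')^*$ hold by definition, and $E'_y\ge A_{\tilde y}$ holds because $\Theta$ is monotone. Finally,

$$A^*_{\tilde y}=\langle\{\#E_{\tilde y}\ge m+1\}\cap\{\#H^*\ge m\}\rangle\le\langle\#X_y\ge m\rangle\le E'_y.$$

Eq. 35 is preserved for small $\epsilon$ by Eq. 25, applied to the three inequalities

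$$\begin{gathered}A_y,\ A_y^*\le\langle\#H^*\ge m\rangle+\langle\#E_y\ge m+1\rangle,\\ E'_y\le\langle\#X_y\ge m\rangle+\langle\#E_y\ge m+1\rangle,\qquad H'\ge\langle\#E_y^*\ge m\rangle.\end{gathered}$$

#### 2. Classification of the environments

Let $F=\Theta(g,h)$, with $(g,h)=(E_y,X_y)$ or $(H,E_y^*)$. Eqs. 34 and 35 imply

$$\mu^+[1-g]\le C\epsilon^2,\qquad\mu^-[h]\le\mu^-[g]\le C\epsilon^m,\qquad\mu^+[1-h]\le C\epsilon.$$

The function $F_\omega$ is constant except in two types of environment.

*Type I: $m-1$ siblings pass $h$ and the other $m$ fail $g$.* Then $F_\omega=h$. The weight is that of Eq. 27, with $j=m-1$ and $t=1+C\epsilon$. This includes the case $m=1$, in which no sibling is required to pass $h$.

*Type II: exactly $m$ siblings pass $g$, and at least one of them fails $h$.* Then $F_\omega=g$. At least $m$ siblings fail $h$ and $m$ siblings pass $g$, so the weight is $C\epsilon^m(1,1)$.

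#### 3. Dirichlet forms

For $E'_y$, Eqs. 11, 26 and 27 give

$$\|E'_y\|^2_{(1,\epsilon y)}\le(1+C\epsilon Q)\frac{\epsilon^m}a\|X_y\|^2_{(1,y)}+C\epsilon^m\|E_y\|^2_{(1,\epsilon y)}\le\frac{(1+C\sqrt\epsilon)\gamma_n}{\lambda\Psi(1,y)}.$$

This is Eq. 28 at height $n+1$.

For $F=X'_y$, let I and II be the environments of $A_{y_2}$, and let $\mathrm I^*$ and $\mathrm{II}^*$ be the spin-reversed environments belonging to $A^*_{y_1}$. Up to a constant depending on $\omega$,

$$F_\omega=\big[\alpha_y\mathbf 1_{\rm I}\,L+(1-\alpha_y)\mathbf 1_{\rm I^*}E\big]+\big[\alpha_y\mathbf 1_{\rm II}\,H+(1-\alpha_y)\mathbf 1_{\rm II^*}H^*\big].$$

In I, $m$ siblings fail $H$. In $\mathrm I^*$, $m$ siblings pass $H^*\le H$. There are only $2m-1$ siblings, so these two sets are disjoint. By Eqs. 11, 27 and 30, the first bracket alone contributes to Eq. 26 at most

$$(1+C\epsilon)\frac{\epsilon^{m-1}}a\Big[(1-\alpha_y)^2\|E\|^2_{w^{(1)}}+\alpha_y^2\|L\|^2_{w^{(2)}}\Big]\le\frac{(1+C\delta)\gamma_n}{\lambda s\Psi(1,y)}.$$

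The second bracket alone contributes at most

$$C\epsilon^mQ\|H\|^2_{(1,1)}\le C\sqrt\epsilon\,Q^5\frac{\gamma_n}{\lambda s}\le C\delta^2\frac{\gamma_n}{\lambda s}.$$

The right-hand side of Eq. 26 is the square of a seminorm of the family $(F_\omega)$, and $\Psi(1,y)\le1$. The triangle inequality therefore gives the first bound of Eq. 36 at height $n+1$.

Finally, the same classification and $\Psi(1,y)\ge1/Q$ give

$$\|A_y\|^2_{(1,1)}\le C\epsilon^{m-1}\|E_y\|^2_{(1,\epsilon)}+C\epsilon^m\|H\|^2_{(1,1)}\le CQ\,\gamma_{n+1}/s.$$

The squared gradient of a maximum is at most the sum of the squared gradients, and $H'$ is a maximum of at most $2Q^2$ functions. Hence, for small $\epsilon$,

$$\|H'\|^2_{(1,1)}\le CQ^3\gamma_{n+1}/s\le Q^4\gamma_{n+1}/s.$$

This closes the induction.

### E. Resulting bound

For either parity, take $f=E_{y=1}$ at height $N$. Since $\mu^+[f]-\mu^-[f]\ge1-C\epsilon$, we have $\mathrm{Var}\,f\ge1/8$. Eq. 28 gives $D(f)=\|f\|^2_{(1/2,1/2)}\le\gamma_N/(2\epsilon)$. Therefore

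$$\tau_N\ge\frac\epsilon8\Big[\frac\lambda{1+C\delta}\Big]^N. \tag{37}$$

## VI. EQUILIBRIUM TIME OF THE CAYLEY TREE

### A. Final result

Eqs. 7, 24 and 37 prove the following statement.

**Theorem.** *Let $K\ge2$, and let $\Lambda(r)$ be the eigenvalue of Eqs. 12 and 13. Define*

$$\kappa_{2m+1}=\frac{(m!)^2}{(2m+1)!}\,\Lambda\!\left(\frac{m+1}m\right),\qquad\kappa_{2m}=\frac{m!\,(m-1)!}{(2m)!}\sqrt{\Lambda(1)}.$$

*There are constants $\epsilon_0>0$ and $C$, depending only on $K$, such that for $e^{-2\beta J}\le\epsilon_0$, for all the rates of Section II A and for all $N\ge1$,*

$$\Big|\ln t_{eq}(N)-N\big[(K-1)\beta J+\ln\kappa_K\big]\Big|\le C\,(\beta J+N\delta), \tag{38}$$

*where $\delta=e^{-2\beta J}$ for odd $K$ and $\delta=e^{-\beta J/7}$ for even $K$. In particular,*

$$\rho=\kappa_K\,e^{(K-1)\beta J}\,\big(1+O(\delta)\big). \tag{39}$$

In terms of the number $\mathcal N\propto K^N$ of spins, $t_{eq}=\mathcal N^{z+o(1)}$ with the dynamical exponent

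$$z=\frac{(K-1)\beta J+\ln\kappa_K}{\ln K}+O(\delta).$$

### B. Values for small branching ratios

Eq. A1 of the Appendix gives the following rigorous enclosures.

| $K$ | Asymptotic value of $\rho$ | Enclosure of $\kappa_K$ | RG prediction [7] |
|---|---|---|---|
| 2 | $\kappa_2e^{\beta J}$ | $[0.581,\ 0.595]$ | $\frac14e^{2\beta J}$ |
| 3 | $\kappa_3e^{2\beta J}$ | $[0.323,\ 0.334]$ | $\frac12e^{2\beta J}$ |
| 4 | $\kappa_4e^{3\beta J}$ | $[0.0968,\ 0.0992]$ | $\frac1{24}e^{4\beta J}$ |
| 5 | $\kappa_5e^{4\beta J}$ | $[0.0547,\ 0.0568]$ | $\frac1{12}e^{4\beta J}$ |

### C. Comparison with earlier results

*Energy barriers.* The cutwidth of $\mathbb T_N$ is $(K-1)N/2+O(1)$ [2], which corresponds to the barrier $(K-1)JN+O(1)$ found in [4, 5]; see also [3, 6]. These results concern $\beta\to\infty$ at fixed $N$. Eq. 39 shows that the same slope holds when $N\to\infty$ is taken first, and it determines the next term.

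*Bounds at fixed temperature.* Ref. [1] gives $z=\Theta(\beta)$ at low temperature. Refs. [13, 14] treat the effect of boundary conditions and the vicinity of the threshold $K\theta^2=1$. We know of no earlier determination of $z$ up to an error that vanishes as $\beta\to\infty$.

*Renormalization for odd $K$.* In our notation, the prefactor in Eq. 2 equals $a(1+r)$. The exact prefactor is $a\Lambda=a(1+r)\Psi(1,2)$, by Eq. 13 at the point $(1,1)$. The RG value thus amounts to replacing $\Psi(1,2)$ by $\Psi(1,1)=1$, that is, to identifying the fields $(1,2\epsilon)$ and $(1,\epsilon)$. These fields have the same Arrhenius factor, but they count different numbers of degenerate configurations of the ancestors. The Appendix shows that $\Lambda\le\frac34(1+r)$, so the RG value is too large by a factor of at least $4/3$ for every odd $K$.

*Renormalization for even $K$.* Monthus and Garel pointed out that their slope $KJ$ differs from the known barrier [7, 15]. The reversal used in Section IV still treats sibling subtrees one at a time, but it lets the ancestors equilibrate in the course of each reversal. This is enough to reach both the slope $(K-1)J$ and the exact prefactor.

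## VII. CONCLUSION

We have determined the low-temperature growth factor of the relaxation time on the Cayley tree, including its prefactor, for every branching ratio. The reversal consists of exponentially many bottlenecks in series. Each is weighted by the inverse partition function of a chain of ancestors, and near zero temperature these partition functions follow the Farey recursion.

Eq. 38 holds for all $N$, but it resolves $\kappa_K$ only when $N\gg\beta J$. It does not give the amplitude of $t_{eq}(N)$ in the limit $\beta\to\infty$ at fixed $N$. The error exponent for even $K$ has not been optimized. It would also be interesting to extend the method to the random couplings considered in [15].

## APPENDIX A: PROPERTIES OF THE FAREY EIGENVALUE

### 1. Existence of the eigenfunction

Consider the positive functions $\Psi$ on $(0,\infty)^2$ that are homogeneous of degree $-1$, nonincreasing in each variable and normalized by $\Psi(1,1)=1$. They satisfy

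$$\Psi(u',v')\le\max(u/u',v/v')\,\Psi(u,v).$$

In particular, $1/\max(u,v)\le\Psi(u,v)\le1/\min(u,v)$. By the Arzelà–Ascoli theorem, these functions form a compact convex set for locally uniform convergence.

The map $\Psi\mapsto\mathcal F\Psi/\mathcal F\Psi(1,1)$ is continuous and preserves this set. The Schauder–Tychonoff theorem gives a fixed point, so that $\mathcal F\Psi=\Lambda\Psi$. For $r=1$, the function $\mathcal F\Psi$ is symmetric, and hence so is $\Psi$.

Monotonicity and homogeneity give

$$\Lambda\Psi(1,2)=\Psi(1,3)+r\Psi(2,3)\ge\left(\tfrac23+\tfrac r2\right)\Psi(1,2),$$

so $\Lambda\ge7/6$.

Next, $\Psi(v,u+v)\le1/v$ implies $\Lambda\Psi(u,v)\le\Psi(u,u+v)+r/v$. Iterating this inequality, and using $\Psi(u,\cdot)\le1/u$, we find $\Psi(u,v)\le r/((\Lambda-1)v)$. Inserting this bound into both terms of $\mathcal F\Psi$ gives $\Psi\le C/(u+v)$, which completes the proof of Eq. 13.

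### 2. Explicit enclosure

Let $b>1$ solve $b-1/b=1+1/r$, and take $g(u,v)=1/((b-1)u+v)$. With $y=v/u$, a direct computation gives

$$\frac{\mathcal Fg}g=1+\frac rb-\frac{(b-1)(y-1)}{(y+b)(by+1)}.$$

For $t=y-1\ge0$,

$$(y+b)(by+1)=bt^2+(1+b)^2t+(1+b)^2\ge(1+b)(1+\sqrt b)^2\,t.$$

The sector $v\ge u$ contains $(1,1)$ and is preserved by both maps in $\mathcal F$. Moreover, $g$ is bounded above and below by multiples of $\Psi$. Iterating the resulting bounds on $\mathcal Fg/g$ therefore yields

$$1+\frac rb-\frac{b-1}{(1+b)(1+\sqrt b)^2}\le\Lambda(r)\le1+\frac rb. \tag{A1}$$

For $r=1$ we have $b=1+\sqrt2$ and $1.3506\le\Lambda(1)\le\sqrt2$. For $r=2$ we have $b=2$ and $1.942\le\Lambda(2)\le2$. For all $1\le r\le2$ we have $b\ge2$, and thus $\Lambda\le1+r/2\le\frac34(1+r)$.
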